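\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SSS}{{\sf S}}
\newcommand{\AAA}{{\sf A}}
\newcommand{\Par}{\mathscr P_2}
\newcommand{\da}{{\downarrow}}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ind}{\operatorname{ind}}
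\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\title[Maximal subgroups with alternating socle]{Maximal subgroups with alternating socle in classical groups of characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $n\geq 50$ we determine which irreducible $2$-modular representations of the alternating group $\AAA_n$ yield maximal subgroups of finite classical groups. This completes the Aschbacher--Scott program for these groups in characteristic $2$. The representations for which maximality fails form six explicit families. Two of them come from new infinite series of modules over symplectic and spin groups which stay irreducible over $\AAA_n$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\F$ is an algebraically closed field of characteristic $2$. A non-trivial irreducible $\F\AAA_n$-module $V$ places $\AAA_n$ inside a smallest finite classical group $\Om(V)$ with natural module $V$. Our subject is

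\medskip\noindent
{\bf Problem 1.} {\em Decide for which $V$ the normalizer of $\AAA_n$ is a maximal subgroup of $\Om(V)$.}
\medskip

By Aschbacher's theorem \cite{As}, a maximal subgroup of a finite classical group is either geometric or the normalizer of an absolutely irreducible quasisimple group. Maximality is settled for the geometric subgroups \cite{KL} and in small dimensions \cite{BHR}. The Aschbacher--Scott program aims to settle it for the remaining subgroups; see \cite{Ma} for a survey. Problem~1 is the part of this program which concerns alternating groups in characteristic $2$.

To solve it, one has to find the groups lying between $\AAA_n$ and $\Om(V)$. Two kinds were understood. Larger alternating groups are covered by the classification of irreducible restrictions of Kleshchev, Morotti and Tiep \cite{KMT}, and stabilizers of tensor products by the work of Morotti \cite{Mo1,Mo2,Mo3}. The main obstacle is presented by the classical groups of characteristic $2$. Such a group may have any irreducible $\F\AAA_n$-module as its natural module, and it may act on $V$ with any highest weight. In general the dimension of neither module is known. Earlier results on restrictions from classical groups in their defining characteristic concern special weights, such as those of symmetric and exterior squares \cite{MMT} or of symmetric powers \cite{GT}. Husen \cite{Hu} treats a range of weights for orthogonal groups, in characteristic greater than $3$ and with natural module of dimension greater than $n^6$. In characteristic $2$ there are genuine examples: Gow and Kleshchev \cite{GK} proved that the fundamental modules of $Sp_{2m}(\F)$ are irreducible over $\SSS_{2m+1}$.

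We solve Problem~1 for $n\geq 50$. Smaller degrees and odd characteristics are not treated.

The irreducible $\F\SSS_n$-modules $D^\nu$ are labeled by the set $\Par(n)$ of partitions of $n$ into distinct parts. We write $h(\nu)$ for the number of parts of $\nu$, and $\nu+\eps_i$ for the result of adding $1$ to the $i$th part. Call $\nu$ {\em split} if $D^\nu\da_{\AAA_n}$ is reducible. By \cite{Be}, this means that
$$\nu_{2i-1}-\nu_{2i}\leq 2\quad\text{and}\quad \nu_{2i-1}+\nu_{2i}\not\equiv 2\pmod 4\qquad\text{for all } i.$$
In this case $D^\nu\da_{\AAA_n}=E^\nu_+\oplus E^\nu_-$ with $E^\nu_+\not\cong E^\nu_-$. Otherwise we put $E^\nu:=D^\nu\da_{\AAA_n}$. The symbol $E^\nu_{(\pm)}$ covers both cases. Set
$$m:=\lfloor (n-1)/2\rfloor,\qquad \be_n:=(n-m,m),\qquad \de_k:=(\be_{n-k},\be_k),$$
where the last partition is a concatenation, and $\de_0=\be_n$. The {\em natural module} $N:=D^{(n-1,1)}$ has dimension $2m$ and the {\em basic spin module} $\Si:=D^{\be_n}$ has dimension $2^m$. We have $\SSS_n<Sp(N)$, and $\AAA_n<Spin(N)$ if $n\not\equiv2\pmod 4$. We write $L(\la)$ for the irreducible module of highest weight $\la$ over an algebraic group, and $\om_k$ for the fundamental weights.

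Let $V=E^\nu_{(\pm)}$ have dimension $d>1$ and field of definition $\F_q$. Then $q\in\{2,4\}$. If $V$ is self-dual, then $\Om(V)$ is $\Om^\pm_d(q)$ when $\AAA_n$ preserves a non-zero quadratic form, and $Sp_d(q)$ otherwise. If $V$ is not self-dual, then $\Om(V)$ is $SL_d(2)$ for $q=2$ and $SU_d(2)$ for $q=4$. Put
$$\Ga:=\AAA_n\ \text{ if $\nu$ is split},\qquad \Ga:=\SSS_n\ \text{ otherwise}.$$
Up to scalars, $\Ga$ is the normalizer of $\AAA_n$ in $GL(V)$. We leave out the well-known case $V=N$.

\medskip\noindent
{\bf Theorem A.} {\em Let $n\geq 50$, $\nu\in\Par(n)\setminus\{(n),(n-1,1)\}$, $V=E^\nu_{(\pm)}$ and $\Om=\Om(V)$. The normalizer of $\AAA_n$ in $\Om$ is $\Ga\times Z(\Om)$. It is a maximal subgroup of $\Om$ if and only if $\nu$ does not appear in Table~I.}

{\small
\[\begin{array}{|c|c|c|c|c|}
\hline
\text{Case}&\nu&\text{Conditions}&\text{Overgroup}&\text{Module}\\
\hline\hline
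\text{(M1)}&(n-k,k)&k\geq2,\ \nu\text{ not split}&Sp_{2m}(2)&L(\om_k)\\ \hline
\text{(M2)}&\be_n&n\not\equiv 2\ (\mathrm{mod}\ 4)&\Om^\pm_{2m}(2)&L(\om_m)\\ \hline
\text{(M3)}&(n-k-1,k,1)&n,k\text{ even},\ 2\leq k\leq m-1&Sp_{2m}(2)&L(\om_1+\om_k)\\ \hline
\text{(M4)}&\de_k&4\mid n,\ k\text{ odd},\ k\leq m-2&\Om^\pm_{2m}(2)&L(\om_k+\om_m)\\ \hline
\text{(M5)}&\la-\eps_1&\text{all parts of $\la$ have the same parity}&\SSS_{n+1}\text{ or }\AAA_{n+1}&E^\la_{(\pm)}\\ \hline
\text{(M6)}&\la-\eps_1-\eps_2&\begin{array}{c}\la\text{ as in \eqref{EJS}},\ r\text{ even},\\ n\equiv 6,7\ (\mathrm{mod}\ 8)\end{array}&\AAA_{n+2}&E^\la_\pm\\ \hline
\end{array}\]
\centerline{\sc Table I: The non-maximal embeddings}
}

\medskip
In (M5) and (M6), $\la$ is a partition into distinct parts. In (M6) it has the form
\begin{equation}\label{EJS}
(2a_1+1,2a_1-1,\dots,2a_r+1,2a_r-1)\quad\text{or}\quad(2a_1+1,2a_1-1,\dots,2a_r+1,2a_r-1,1).
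\end{equation}

The irreducible restrictions in (M1) and (M2) come from \cite{GK,Be}, and those in (M5) and (M6) from \cite{KMT}. The series (M3) and (M4) appear to be new. They arise from the next theorem, which extends the Gow--Kleshchev theorem from fundamental to restricted weights.

\medskip\noindent
{\bf Theorem B.} {\em Let $n\geq 12$.
\begin{enumerate}[\rm(i)]
\item Let $\la=\sum_{k\in I}\om_k$ with $\emptyset\neq I\subseteq\{1,\dots,m-1\}$. The $Sp(N)$-module $L(\la)$ is irreducible over $\SSS_n$ if and only if $I=\{k\}$, or $I=\{1,k\}$ with $n$ and $k$ even. The restriction is then $D^{(n-k,k)}$ or $D^{(n-k-1,k,1)}$, respectively.
\item Let $n\not\equiv2\pmod4$ and $\la=\om_m+\sum_{k\in I}\om_k$ with $I\subseteq\{1,\dots,m-2\}$. The $Spin(N)$-module $L(\la)$ restricts to $E^\nu_\pm$ for a split partition $\nu$ if and only if $I=\emptyset$, or $4\mid n$ and $I=\{k\}$ with $k$ odd. Then $\nu=\be_n$ or $\de_k$, respectively.
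\end{enumerate}}

\smallskip
Algebraic groups produce no further examples:

\medskip\noindent
{\bf Theorem C.} {\em Let $n$, $\nu$, $V$ be as in Theorem~A. There is a closed connected subgroup of $SL(V)$ which contains $\AAA_n$, is normalized by $\Ga$, and is none of $SL(V)$, $Sp(V)$, $SO(V)$, if and only if $\nu$ is as in {\rm(M1)--(M4)}.}
\medskip

Theorems B and C do not use the Classification of Finite Simple Groups. Theorem~A uses it to list the possible almost simple overgroups.

As in \cite{KS,BK,KMT1}, we often prove reducibility by finding a non-scalar endomorphism. Ours are sums of operators in the overgroup, indexed by the $2$-subsets or $3$-subsets of $\{1,\dots,n\}$. Taking a suitable weight component, or repeated commutators, removes all but boundedly many terms of such a sum. If the sum is scalar, we thus get a short identity on $V$, and it can be tested without knowing $\dim V$. For a classical group whose natural module is $E^\mu_{(\pm)}$ with $h(\mu)\geq3$, the identity says that a product of three commuting root vectors vanishes. This leaves only weights of degree at most $2$. Over $Sp(N)$ a similar identity leaves the sums of two fundamental weights, and these are decided by a character formula. Over $Spin(N)$ we use the parity of Brauer character values, together with Morotti's work \cite{Mo4} on spin decomposition numbers.

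Section~\ref{SPrel} collects preliminaries. Geometric overgroups are treated in Section~\ref{SGeom}, and classical groups of odd characteristic in Section~\ref{SOdd}. Sections~\ref{SSp}--\ref{SLarge} deal with algebraic groups. The main theorems are deduced in Section~\ref{SMain}.

\section{Preliminary results}\label{SPrel}

\subsection{Representations of symmetric and alternating groups}
We refer to \cite{Ja} for the Specht modules $S^\kappa\subseteq M^\kappa$. Their composition factors $D^\nu$ satisfy $\nu\unrhd\kappa$. For $n\geq8$, projective representations of $\SSS_n$ and $\AAA_n$ over $\F$ are linear. An irreducible $\F\AAA_n$-module has at most one extension to $\SSS_n$, and $\ind^{\SSS_n}E^\nu_\pm\cong D^\nu$.

We use the following branching rules from \cite[Chapter 11]{Kl}. The socle of $D^\la\da_{\SSS_{n-1}}$ is obtained by removing good nodes. The dimension of $\End(D^\la\da_{\SSS_{n-1}})$ is the number of normal nodes. The dimension of $\End(\ind^{\SSS_{n+1}}D^\la)$ is the number of conormal nodes, which is larger by one. The block component $f_iD^\la$ of this induced module is irreducible if there is exactly one conormal node of residue $i$. Finally, $D^\la\da_{\SSS_{n-1}}$ is irreducible if and only if all parts of $\la$ have the same parity, and it is then $D^{\la-\eps_1}$. Such partitions are called {\em JS}. The split JS partitions are exactly those in \eqref{EJS}.

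\begin{Lemma}\label{LDim} {\rm (See \cite[\S2.4]{KMT} and \cite{KMT2}.)}
\begin{enumerate}[\rm(i)]
\item Let $n\geq17$. In any characteristic, a non-trivial irreducible $\AAA_n$-module of dimension less than $(n^2-5n+2)/2$ is the heart of the permutation module of degree $n$.
\item $\dim D^\la\geq 2^{n-\la_1}$ for $\la\in\Par(n)$.
\end{enumerate}
\end{Lemma}

\begin{Lemma}\label{LCP} {\rm \cite{CP}}
Let $\nu\in\Par(n)$ and $a<b$. If $\kappa=\nu-\eps_a+\eps_b$ is a partition and $\nu_a-\nu_b+b-a$ is odd, then $[S^\kappa:D^\nu]>0$.
\end{Lemma}

Irreducible tensor products are classified in \cite{GK,GJ,Mo1} for $\SSS_n$, and in \cite{Mo2,Mo3} for $\AAA_n$. We need only the following consequences.

\begin{Theorem}\label{TTens}
Let $n\geq 50$.
\begin{enumerate}[\rm(i)]
\item If $D^\nu$ is a tensor product of two non-trivial $\F\SSS_n$-modules, then $n\equiv2\pmod 4$ and $\nu=\de_k$ with $k$ odd. In particular, $\nu$ is split.
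\item If a tensor product of two non-trivial $\F\AAA_n$-modules is irreducible, then it extends to $\SSS_n$, and one of the factors is $N$ or $E^{\be_n}_{(\pm)}$.
\end{enumerate}
\end{Theorem}

\subsection{Parity of Brauer characters}
Let $\varphi^\nu$ be the Brauer character of $D^\nu$. It takes integer values. Fixed points of a permutation are counted as cycles.

\begin{Lemma}\label{LParity}
Let $\nu\in\Par(n)$.
\begin{enumerate}[\rm(i)]
\item $\varphi^\nu(g)$ is odd for some $g$ of odd order with at least $h(\nu)/2$ cycles.
\item If $\nu$ is split and all its parts are odd, then $\varphi^\nu(g)$ is odd for $g$ of cycle type $\nu$.
\end{enumerate}
\end{Lemma}

\begin{proof}
On elements of odd order, $\varphi^\nu$ agrees with an integer combination $\psi=\chi^\nu+\sum_{\kappa\rhd\nu}a_\kappa\chi^\kappa$ of ordinary characters. The monomial symmetric function $m_\nu$ is $s_\nu$ plus a combination of Schur functions $s_\kappa$ with $\kappa\lhd\nu$. Hence $\langle\psi,m_\nu\rangle=1$. As the parts of $\nu$ are distinct, M\"obius inversion gives
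$$m_\nu=\sum_{\mathcal B}\prod_{B\in\mathcal B}(-1)^{|B|-1}(|B|-1)!\;p_{\sum_{i\in B}\nu_i},$$
where $\mathcal B$ runs over the set partitions of $\{1,\dots,h(\nu)\}$. So $\psi(x)$ is odd for some $x$ whose cycle type is obtained from $\nu$ by merging disjoint pairs of parts. The $2'$-part $g$ of $x$ has at least as many cycles as $x$, and $\varphi^\nu(g)\equiv\psi(x)\pmod 2$. This proves (i).

In (ii), if some pair had been merged, then $g$ would have two cycles of equal length. The Brauer characters of $E^\nu_\pm$ would then agree at $g$, and $\varphi^\nu(g)$ would be even.
\end{proof}

\begin{Corollary}\label{CRat}
Let $\la$ be as in \eqref{EJS}. Then $E^\la_\pm$ is self-dual if and only if $r$ is even, and is defined over $\F_2$ if and only if $|\la|\equiv0,1\pmod 8$.
\end{Corollary}

\begin{proof}
By Lemma~\ref{LParity}(ii), the Brauer characters of $E^\la_+$ and $E^\la_-$ differ at an element $g$ of cycle type $\la$. So $E^\la_\pm$ is self-dual, respectively defined over $\F_2$, if and only if $g$ is conjugate in the alternating group to $g^{-1}$, respectively $g^2$. A permutation conjugating $g$ to $g^k$ has sign $\prod_i(\frac{k}{\la_i})$, a product of Jacobi symbols. This is $(-1)^r$ for $k=-1$ and $(-1)^{a_1+\dots+a_r}$ for $k=2$.
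\end{proof}

The statement on self-duality is a special case of a theorem of Murray \cite{Mu}.

\subsection{The natural module and invariant forms}
Let $e_1,\dots,e_n$ be the standard basis of $\F^n$, and $v_{ab}:=e_a+e_b$. The module $N$ is the space of vectors with coordinate sum zero, taken modulo $\sum e_a$ if $n$ is even. The dot product is a symplectic form on it. There is an invariant quadratic form on $N$, with value $1$ on the $v_{ab}$, exactly when $n\not\equiv2\pmod 4$. In that case $(a\,b)\mapsto v_{ab}$ embeds $\SSS_n$ into the subgroup $Pin(N)=Spin(N).2$ of the Clifford algebra, and $\Cl(N)=\End_\F(\Si)$. The half-spin modules restrict to $E^{\be_n}_\pm$.

\begin{Theorem}\label{TGK} {\rm \cite{GK}}
For $1\leq k\leq m$, the $Sp(N)$-module $L(\om_k)$ restricts to $D^{(n-k,k)}$.
\end{Theorem}

We also use Steinberg's tensor product theorem, and two features of type $C_l$ in characteristic $2$; see \cite{St,Se}. Let $\la$ be a restricted weight not involving $\om_l$. Then $L(\la+\om_l)\cong L(\la)\otimes L(\om_l)$, and $L(\la)$ is irreducible over $SO_{2l}(\F)$. The restriction of $L(\om_l)$ to $SO_{2l}(\F)$ is the sum of the Frobenius twists of the two half-spin modules.

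Thus $E^{(n-k,k)}_{(\pm)}$ extends to a module for the group
\begin{equation}\label{EY}
Y:=Spin(N)\ \text{ if $(n-k,k)$ is split},\qquad Y:=Sp(N)\ \text{ otherwise}.
\end{equation}
The first assertion of the next lemma is a special case of a result of Gow and Murray \cite{GM}.

\begin{Lemma}\label{LForms}
Let $n\geq50$, $\nu\neq(n),(n-1,1)$ and $V=E^\nu_{(\pm)}$.
\begin{enumerate}[\rm(i)]
\item If $B$ is the invariant bilinear form on $D^\nu$ and $t$ is a transposition, then $B(tx,x)=0$ for all $x$. Consequently $\Ga\leq\Om(V)$.
\item If $h(\nu)=2$, then $Y$ preserves every $\AAA_n$-invariant bilinear or quadratic form on $V$.
\item If $V$ extends to a self-dual module for $\AAA_{n+1}$ or $\AAA_{n+2}$, then this group preserves every $\AAA_n$-invariant quadratic form on $V$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) The map $x\mapsto B(tx,x)$ is additive, so we may take $x$ to be the image of a polytabloid. Then $B(tx,x)$ is the number of $t$-fixed tabloids in it, modulo $2$. There are none if the two letters of $t$ lie in one column. If they lie in columns of heights $h_1\geq h_2$, the number is $h_2(h_1-1)!(h_2-1)!$ times the factorials of the other column heights. This is even, by the assumption on $\nu$. So the form $B((1+t)x,y)$ is alternating and $1+t$ has even rank. Thus $t$ has trivial Dickson invariant in the orthogonal case.

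(ii) The claim for bilinear forms is clear, since $E^{\be_n}_+\not\cong E^{\be_n}_-$. An $\AAA_n$-invariant quadratic form on $V$ extends to an $\SSS_n$-invariant form $Q$ on $D^\nu=L(\om_k)$. The long root subgroup containing $t$ acts by the operators $1+s(1+t)$ with $s\in\F$. By (i), $B(x,(1+t)x)=0$ and $Q((1+t)x)=0$, so these operators preserve $Q$. These root subgroups generate $Sp(N)$, as their Lie algebras span its Lie algebra.

(iii) Let $Q$ be $\AAA_n$-invariant. Its at most $n+1$ conjugates under $\AAA_{n+1}$ have the same polarization, so their differences are squares of linear forms. These linear forms span a submodule of $V^*$ of dimension at most $n$, which must be zero. For $\AAA_{n+2}$, repeat the argument.
\end{proof}

\section{Imprimitive and tensor decompositions}\label{SGeom}

In this section $V=E^\nu_{(\pm)}$ is non-trivial. For the analogue of the first result in characteristic $0$, see \cite{DM}.

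\begin{Proposition}\label{PImp}
Let $n\geq50$. Every system of imprimitivity of $\AAA_n$ on $V$ consists of $n$ subspaces, permuted naturally. The group $\Ga$ is primitive on $V$.
\end{Proposition}

\begin{proof}
Let $V=\ind_K^{\AAA_n}U$ with $K$ maximal. We show that $K=\AAA_{n-1}$, assuming only $n\geq49$. We have $|K|\geq\sqrt{n!/2}>4^n$, so $K$ is not primitive, by \cite{PS}. The sum of a conjugacy class $\mathcal C$ acts on $V$ as a scalar. Therefore
\begin{equation}\label{ECoset}
\textstyle\sum_{x\in\mathcal C\cap gK}x\ \text{ annihilates $U$ whenever $g\notin K$.}
\end{equation}
Note that $U$ is non-trivial, as permutation modules are reducible.

Suppose that $K$ is the stabilizer of a subset $A$ with $2\leq|A|<n/2$, or of a partition into two halves, one of which is $A$. Take distinct $a,b\in A$ and distinct $c,d\notin A$. The only double transpositions in $(a\,c)(b\,d)K$ are $(a\,c)(b\,d)$ and $(a\,d)(b\,c)$. By \eqref{ECoset}, $(a\,b)(c\,d)$ acts trivially on $U$. Its normal closure has $2$-power index in $K$. So $U$ is trivial, a contradiction.

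Suppose that $K$ is the stabilizer of a partition into at least three blocks, and let $x$ be a $3$-cycle meeting three of them. If the blocks have size at least $3$, then $x$ is the only $3$-cycle in $xK$, contrary to \eqref{ECoset}. If they have size $2$, there is exactly one other $3$-cycle $x'\in xK$. Then $x^{-1}x'$ acts trivially on $U$ and induces a $3$-cycle on the blocks. Since $O_2(K)$ acts trivially as well, $U$ is again trivial.

So $K=\AAA_{n-1}$. The module $U$ is primitive. Otherwise, by the above, it is induced from $\AAA_{n-2}$, and then $V$ is induced from the stabilizer of a $2$-subset. This proves the first claim. If $\Ga$ were imprimitive, $D^\nu$ would be induced from $\SSS_{n-1}$. But a non-empty partition has at least two conormal nodes, so no such module is irreducible.
\end{proof}

\begin{Proposition}\label{PTens}
Let $n\geq50$. There is no decomposition $V=V_1\otimes\dots\otimes V_t$, with $t\geq2$ and all $\dim V_i\geq2$, whose factors are permuted by $\Ga$.
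\end{Proposition}

\begin{proof}
Since $2^t\leq\sqrt{n!}$, each orbit of $\AAA_n$ on the factors has length $1$ or $n$. In an orbit of length $n$ the factors have dimension less than $\sqrt n$, so the stabilizer $\AAA_{n-1}$ of a factor acts on it by scalars. Then $\AAA_n$ fixes a line in the product of these $n$ factors, and $V$ is reducible. Hence $\AAA_n$ fixes all the factors.

By Theorem~\ref{TTens}(ii), $\Ga=\SSS_n$. By Theorem~\ref{TTens}(i), $\Ga$ is transitive on the factors. So $t=2$, and $V_2$ is the conjugate of $V_1$ under a transposition. A tensor square is reducible. Thus Theorem~\ref{TTens}(ii) leaves only $E^{\be_n}_+\otimes E^{\be_n}_-$, and this module has $\F$ or $N$ as a quotient.
\end{proof}

\begin{Lemma}\label{LExtra}
Let $n\geq50$. Then $\AAA_n$ normalizes no irreducible extraspecial subgroup of $GL(V)$.
\end{Lemma}

\begin{proof}
Let $R=r^{1+2k}$ be such a subgroup. Then $r$ is odd and $\dim V=r^k$, so $2k\leq n\log_3n$. By Lemma~\ref{LDim}(i), a minimal submodule of $R/Z(R)$ is trivial or is the heart of the permutation module over $\F_r$. Neither carries a non-zero invariant alternating form, so the preimage $Q$ of this submodule is abelian. In the first case $\AAA_n$ centralizes $Q$, contrary to Schur's lemma. In the second, $Q$ has at least $r^{n-2}$ weight spaces on $V$, contrary to Proposition~\ref{PImp}.
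\end{proof}

\section{Classical groups of odd characteristic}\label{SOdd}

\begin{Proposition}\label{POdd}
Let $n\geq50$, and let $V$ be a non-trivial irreducible $\F\AAA_n$-module. Then $\AAA_n$ lies in no finite quasisimple subgroup of $GL(V)$ which is a classical group of odd characteristic.
\end{Proposition}

\begin{proof}
Suppose that it does. The subgroup is the image of a group $H=SL(U)$, $SU(U)$, $Sp(U)$ or $\Om(U)$ in odd characteristic $r$. Let $e=\dim U$. By \cite{LaS}, $(3^{e/2}-1)/2\leq\dim V$, and so $e\leq n\log_3n$. The double cover of $\AAA_n$ contains a central product of $\lfloor n/4\rfloor$ quaternion groups, so it has no faithful module of this dimension. Hence we may regard $\AAA_n$ as a subgroup of $H$. By Lemma~\ref{LDim}(i), each non-trivial composition factor of $U\da_{\AAA_n}$ is a scalar extension of the heart $U_0$ of $\F_r^n$.

\smallskip
{\sf Step 1:} {\em reduction to $H=\Om(U_0)$.} Suppose that $\AAA_n$ lies in a proper parabolic subgroup $P$. Then $P$ permutes the weight spaces of $Z(O_r(P))$ on $V$, and there are at least two of them. By Proposition~\ref{PImp}, $P$ maps onto $\AAA_n$ or $\SSS_n$, which is absurd.

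So $U\da_{\AAA_n}$ is irreducible if $H=SL(U)$, and is an orthogonal sum of irreducible submodules in the other cases. On each non-trivial summand the form is a multiple of the bilinear or sesquilinear extension of the form on $U_0$. Hence the embedding of $\AAA_n$ in $H$ extends to $\Om(U_0)$. We may assume that $U=U_0$ and $H=\Om(U)$.

\smallskip
{\sf Step 2:} {\em an identity on $V$.} Choose disjoint sets of letters $B_1,B_2,B_3$ of size $8$ and $C,C'$ of size $4$. Let $B$ consist of $B_1\cup B_2\cup B_3$ and one further letter outside $C\cup C'$. Let $z_i\in H$ be the product of the reflections in two vectors of shape $(1,1,-1,-1)$, supported on the two halves of $B_i$. It acts on $\F_r^n$, and $z_ie_a$ has four non-zero coordinates for each $a\in B_i$. Put $z_J=\prod_{i\in J}z_i$.

The sum of all $3$-cycles is a scalar on $V$. Apply to it the three commuting operators $y\mapsto y+z_iyz_i^{-1}$. They kill the scalars, and the $i$th of them kills every $3$-cycle missing $B_i$. So
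$$R:=\sum_{J\subseteq\{1,2,3\}}\ \sum_x z_Jxz_J^{-1}$$
annihilates $V$, where $x$ runs over the $3$-cycles meeting each $B_i$.

\smallskip
{\sf Step 3:} {\em the identity fails.} For a set $A$ of letters, let $U_A\leq U$ be the space of vectors with sum zero supported on $A$. Pick a singular vector $0\neq u\in U_C$. The unipotent radical $Q$ of the stabilizer of $\langle u\rangle$ is isomorphic to $u^\perp/\langle u\rangle$, and the form identifies it with its character group. Some non-zero vector occurs as a weight of $Q$ on $V$, and therefore so do all non-zero vectors of the same norm. Since $U_{C'}$ is non-degenerate and contains vectors of every norm, every non-trivial character of the subgroup $U_B\leq Q$ occurs on $V$. The characters of $U_B$ are the vectors $\chi\in\F_r^B$ modulo constants. Each term $y$ of $R$ fixes $u$ and maps $V_\chi$ to $V_{y\chi}$.

Fix a $3$-cycle $x_0$ meeting each $B_i$, and a vector $\chi$ with three distinct values on the support of $x_0$. Suppose that a term $y=z_Jxz_J^{-1}$ satisfies $y\chi\equiv x_0\chi$ modulo constants. The extra letter of $B$ shows that $y\chi-\chi=x_0\chi-\chi$. The right side has exactly one non-zero coordinate in each $B_i$. For $i\in J$, the $B_i$-component of the left side is a multiple of some $z_ie_a$. Hence $J=\emptyset$, and then $x=x_0$. So the component of $R$ mapping $V_\chi$ to $V_{x_0\chi}$ is $x_0$, which is non-zero. This is a contradiction.
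\end{proof}

\section{Restrictions from $Sp(N)$}\label{SSp}

Throughout the section $n\geq12$ and $\la=\sum_{k\in I}\om_k$ with $I\subseteq\{1,\dots,m-1\}$.

\subsection{Bounding the highest weight}

\begin{Proposition}\label{PCols}
If $L(\la)\da_{\SSS_n}$ is irreducible, then $|I|\leq2$. If moreover $n$ is odd, then $|I|\leq 1$.
\end{Proposition}

\begin{proof}
Let $x_v(s)$ be the transvection $w\mapsto w+s(w,v)v$. The operator $\sum_{a<b}x_{v_{ab}}(s)$ commutes with $\SSS_n$, so it is a scalar on $L(\la)$. Take any symplectic basis $u_1,\dots,u_m,u_1',\dots,u_m'$. The diagonal matrix coefficient of the corresponding highest weight vector is the function
$$g\mapsto\prod_{k\in I}\det\big((gu_i,u_j')\big)_{i,j\leq k},$$
because the two functions agree on the big cell. Hence
\begin{equation}\label{EMinor}
\sum_{a<b}\prod_{k\in I}\big(1+s\,q_k(v_{ab})\big),\qquad\text{where}\quad q_k(v):=\sum_{i\leq k}(u_i,v)(u_i',v),
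\end{equation}
does not depend on the basis.

Let $J\subseteq I$ be non-empty. For each $k\in J$ choose $t_k\in\F$, add $t_ku_{k+1}$ to $u_k'$, and add $t_ku_k$ to $u_{k+1}'$. The new basis is symplectic. For $k\in J$ the form $q_k$ gains the term $t_k(u_k,v)(u_{k+1},v)$, and the other $q_k$ are unchanged. The coefficient of $s^{|J|}\prod t_k$ in \eqref{EMinor} gives
\begin{equation}\label{EVan}
\sum_{a<b}\prod_{k\in J}(u_k,v_{ab})(u_{k+1},v_{ab})=0.
\end{equation}
By density, this holds for arbitrary vectors $u_1,\dots,u_m$ of a totally isotropic subspace.

Let $\zeta\in\F^\times$ have order $3$ and put $w=e_1+\zeta e_2+\zeta^2e_3$. If $J=\{k_1<k_2<k_3\}$, take $u_i=w$ for $i\leq k_2$ and $u_i=w':=e_4+\zeta e_5+\zeta^2e_6$ for $i>k_2$. The sum in \eqref{EVan} becomes $\sum(w,v_{ab})^3(w',v_{ab})^3=9$, which is non-zero in $\F$. If $J=\{k_1<k_2\}$, make the same choice with $w':=e_1+e_2+e_3+e_4$. The sum becomes $\sum(w,v_{ab})^3(w',v_{ab})=3(n-4)$, so $n$ is even.
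\end{proof}

\subsection{Sums of two fundamental weights}
Now let $n$ be even. For $0\leq j\leq k\leq m$, write $\Delta(k,j)$ and $L(k,j)$ for the Weyl module and the irreducible module of highest weight $\om_j+\om_k$, where $\om_0=0$. Every composition factor of $\Delta(k,j)$ is some $L(k',j')$ with
\begin{equation}\label{ELower}
j'\leq j,\qquad k'+j'\leq k+j,\qquad k'+j'\equiv k+j\pmod 2.
\end{equation}

For $\ga\in\Z^4$ with sum $n$, define the class function $\chi^\ga$ by the Frobenius formula
$$p_\mu(z_1,\dots,z_4)\prod_{a<b}(1-z_b/z_a)=\sum_\ga\chi^\ga(\mu)z^\ga.$$
If $\ga$ is a partition, this is the usual irreducible character. In general $\chi^\ga$ is $0$ or $\pm\chi^\kappa$ for a partition $\kappa\unrhd\ga$. Put $k(\ga):=\ga_2+\ga_4$ and $j(\ga):=\ga_3+\ga_4$.

\begin{Lemma}\label{LChar}
The Brauer character of $\Delta(k,j)\da_{\SSS_n}$ is $\sum\chi^\ga$, taken over all $\ga$ for which $k-k(\ga)$ and $j-j(\ga)$ are even and non-negative. In particular, $\Delta(k,0)$ affords $\sum_{i=0}^k(-1)^{k-i}\chi^{(n-i,i)}$, and $\Delta(k,1)$ affords $\chi^{(n-k-1,k,1)}$.
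\end{Lemma}

\begin{proof}
Let $E(x)$ be the generating function for the characters of the exterior powers of $N$. By the dual Jacobi--Trudi formula for symplectic groups \cite{KT}, the character of $\Delta(k,j)$ is the coefficient of $x^ky^j$ in
$$E(x)E(y)(1-x^2)(1-y^2)(1-xy)(1-y/x).$$
At an element of odd order and cycle type $\mu$ we have $E(x)=(1+x)^{-2}\prod_i(1+x^{\mu_i})$. Put $z=(1,x,y,xy)$. Then $p_\mu(z)=\prod_i(1+x^{\mu_i})(1+y^{\mu_i})$, and
$$\prod_{a<b}(1-z_b/z_a)=(1-x)^2(1-y)^2(1-xy)(1-y/x).$$
So our series equals $(1-x^2)^{-1}(1-y^2)^{-1}\sum_\ga\chi^\ga(\mu)x^{k(\ga)}y^{j(\ga)}$, as claimed. For $j\leq1$, the non-zero terms have $(\ga_3,\ga_4)=(j,0)$ or $(-1,j+1)$. Since $\chi^{(a,b,-1,j+1)}=-\chi^{(a,b,j,0)}$, the two special cases follow.
\end{proof}

\begin{Lemma}\label{LFactors}
Let $1\leq j<k\leq m-1$, and let $\nu\in\Par(n)$ have at most four parts.
\begin{enumerate}[\rm(i)]
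\item If $(k(\nu),j(\nu))=(k,j)$, then $[L(k,j):D^\nu]=1$.
\item If $(k(\nu),j(\nu))=(k-1,j)$ and $j$ is even, then $[L(k,j):D^\nu]\geq2$.
\item If $(k(\nu),j(\nu))=(k,j-1)$ and $\nu_1-\nu_3$ is odd, then $[\Delta(k,j):D^\nu]\geq1$. The only composition factors of $\Delta(k,j)$ which can contain $D^\nu$ are $L(k,j)$ and $L(k+1,j-1)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $D^\nu$ has non-zero multiplicity in $\chi^\ga$, then $\ga=\nu-\sum_{i=1}^3r_i(\eps_i-\eps_{i+1})$ with all $r_i\geq0$. Here
$$j(\ga)=j(\nu)+r_2,\qquad k(\ga)+j(\ga)=k(\nu)+j(\nu)+r_1+r_3.$$
So $D^\nu$ occurs in $\Delta(k',j')$ only if $j'\geq j(\nu)$ and $k'+j'\geq k(\nu)+j(\nu)$. Together with \eqref{ELower}, this proves the last statement. It also shows that $[L(k,j):D^\nu]=[\Delta(k,j):D^\nu]$ in (i) and (ii).

The terms $\ga$ of Lemma~\ref{LChar} which can contribute are as follows:
$$\text{(i) }\ \nu;\qquad\text{(ii) }\ \nu-\eps_1+\eps_2,\ \ \nu-\eps_3+\eps_4;\qquad\text{(iii) }\ \nu-\eps_1+\eps_3,\ \ \nu-\eps_2+\eps_4.$$
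In (ii), $\nu_1-\nu_2$ and $\nu_3-\nu_4$ are even and positive, so Lemma~\ref{LCP} applies to both terms. In (iii) it applies to the first term, while the second is a partition or has $\chi^\ga=0$.
\end{proof}

\begin{Proposition}\label{PTwo}
Let $n$ be even and $1\leq j<k\leq m-1$. Then $L(k,j)\da_{\SSS_n}$ is irreducible if and only if $j=1$ and $k$ is even. In this case it is $D^{(n-k-1,k,1)}$, and $Sp(N)$ preserves a non-degenerate quadratic form on it.
\end{Proposition}

\begin{proof}
Put $\nu_t(k,j):=(n-k-j+t,\,k-t,\,j-t,\,t)$. Its invariants $k(\cdot)$ and $j(\cdot)$ are $k$ and $j$, and its successive differences are $n-2k-j+2t$, $k-j$ and $j-2t$. Since $n-2k\geq4$, the sequences used below lie in $\Par(n)$. We apply Lemma~\ref{LFactors}.

{\sf Case 1:} {\em $j\geq3$ is odd.} By part (i), $\nu_t(k,j)$ labels a composition factor both for $t=(j-1)/2$ and for $t=(j-3)/2$.

{\sf Case 2:} {\em $j$ and $k$ are even.} Part (ii) applies to $\nu_t(k-1,j)$ with $t=j/2-1$.

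{\sf Case 3:} {\em $j$ is even and $k$ is odd.} Let $t=j/2-1$. Part (i) applies to $\nu_t(k,j)$ and part (iii) to $\nu_t(k,j-1)$. Passing to a Levi subgroup, we see that $[\Delta(k,j):L(k+1,j-1)]$ is the multiplicity of the trivial module in the adjoint module of $SL_{k-j+2}(\F)$. This is zero, as $k-j$ is odd. So both partitions label composition factors of $L(k,j)$.

{\sf Case 4:} {\em $j=1$ and $k$ is odd.} Part (i) applies to $(n-k-1,k,1)$ and part (iii) to $(n-k,k)$. By Theorem~\ref{TGK}, $D^{(n-k,k)}$ does not occur in $L(k+1,0)$. Again there are two composition factors.

{\sf Case 5:} {\em $j=1$ and $k$ is even.} The module $T:=N\otimes L(\om_k)$ is a subquotient of
$$M^{(n-1,1)}\otimes D^{(n-k,k)}\cong\ind^{\SSS_n}D^{(n-k-1,k)}.$$
The only addable node of $(n-k-1,k)$ of residue $0$ is $(3,1)$, and it is conormal. So the component of this induced module in the block of $S^{(n-k-1,k,1)}$ is $D^{(n-k-1,k,1)}$. The highest weight vector of $T$ generates a quotient of $\Delta(k,1)$, which lies in this block by Lemma~\ref{LChar}. Hence this quotient is irreducible over $\SSS_n$, equals $L(k,1)$, and is a block component of $T$. In particular it is a non-degenerate subspace of $T$. Finally, $T$ carries an invariant quadratic form, being a tensor product of two symplectic modules.
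\end{proof}

\section{Restrictions from $Spin(N)$}\label{SSpin}

Throughout the section $n\geq12$, $n\not\equiv2\pmod4$, and $\la=\om_m+\sum_{k\in I}\om_k$ with $I\subseteq\{1,\dots,m-2\}$. Let $\La(\la)$ be the irreducible $Pin(N)$-module induced from $L(\la)$. It is self-dual. The condition $L(\la)\da_{\AAA_n}\cong E^\nu_\pm$ is equivalent to $\La(\la)\da_{\SSS_n}\cong D^\nu$.

\subsection{Bounding the highest weight}

\begin{Proposition}\label{PSpinBound}
If $\La(\la)\da_{\SSS_n}$ is irreducible, then $I=\emptyset$, or $4\mid n$ and $|I|=1$.
\end{Proposition}

\begin{proof}
Let $\La(\la)\da_{\SSS_n}\cong D^\nu$. The formal character of $\La(\la)$ has all exponents in $\frac12+\Z$ and is invariant under each substitution $x_i\mapsto x_i^{-1}$. So it is divisible by $\prod_i(x_i^{1/2}+x_i^{-1/2})$, the character of $\Si$. If $g\in\AAA_n$ has odd order and $\ell$ cycles, then $\varphi^{\be_n}(g)^2=2^{\ell-(n-2m)}$. Thus $\varphi^\nu(g)$ is even when $\ell>n-2m$. Lemma~\ref{LParity}(i) gives
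$$h(\nu)\leq 2(n-2m).$$
If $n$ is odd, the split partition $\nu$ must be $\be_n$, and $I=\emptyset$ by dimensions. If $n$ is even, then $h(\nu)\leq4$. So the sum of the elements of $\SSS_5$ annihilates $M^\nu$, and hence $D^\nu$. As $D^\nu$ is induced from $L(\la)$, the sum $\sigma$ of the elements of $\AAA_5$ annihilates $L(\la)$.

Suppose that $|I|\geq2$. Consider $\AAA_5<\AAA_7<Spin_6(\F)\cong SL_4(\F)$, acting on the vectors supported on the first seven letters. Some extremal weight of $L(\la)$ restricts to the weight $(\frac52,\frac32,\frac12)$ of $Spin_6(\F)$. So there is a composition factor with this highest weight. By Steinberg's theorem it is $U\otimes U'$. Here $U'$ is a Frobenius twist of a half-spin module, and $U$ is determined by
$$U_1\otimes\textstyle\bigwedge^2U_1\cong U\oplus U_1^*$$
for a half-spin module $U_1$.

Let $V_1,V_2$ be the irreducible $2$-dimensional modules of $\AAA_5\cong SL_2(4)$. The Steinberg module $St=V_1\otimes V_2$ is projective and self-dual. Over $\AAA_5$, each of $U_1$, $U_1^*$, $U'$ is $V_1\oplus V_2$, while $\bigwedge^2U_1\cong St\oplus\F^2$. So $U$ has the summand $V_1\otimes St$, and $U\otimes U'$ has the summand $St\otimes St$. This is a projective module with a non-zero fixed vector, so $\sigma$ does not annihilate it. We have reached a contradiction.
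\end{proof}

\subsection{The weights $\om_k+\om_m$}

\begin{Lemma}\label{LHom}
Let $n\geq7$ be odd. Then $\Hom_{\SSS_n}(N,\End_\F\Si)$ is spanned by the inclusion $N\subset\Cl(N)$. If $k\geq2$ and $n-2k\geq5$, then $\Hom_{\SSS_n}(D^{(n-k,k)},\End_\F\Si)=0$.
\end{Lemma}

\begin{proof}
The first claim holds because $M^{(n-1,1)}=\F\oplus N$ and $\be_n$ has two normal nodes.

Removing two good nodes, we see that $D^{(n-k-1,k-1)}$ is a submodule of $D^{(n-k,k)}\da_{\SSS_{n-2}}$. Also $\Cl(N)\da_{\SSS_{n-2}}$ is a direct sum of copies of the Clifford algebra for $n-2$. So we may assume that $k=2$ and $n\geq9$.

Consider a homomorphism $S^{(n-2,2)}\to\Cl(N)$. Let $w(ab|cd)$ be the image of the polytabloid with columns $\{a,b\}$ and $\{c,d\}$. For fixed $c,d$, these polytabloids span the natural module of the symmetric group $\SSS^{cd}$ on the other $n-2$ letters. By the first claim, $w(ab|cd)=v_{ab}y$, where $y$ commutes with $\SSS^{cd}$. So $v_{ab}v_{cd}\,w(ab|cd)=v_{cd}y$ commutes with $\SSS^{cd}$. By symmetry it commutes with $\SSS^{ab}$, so it is a scalar $\alpha$. Thus $w(ab|cd)=\alpha v_{ab}v_{cd}$, and $\alpha$ does not depend on the letters. The three polytabloids on the letters $1,2,3,4$ have sum zero, whereas $v_{12}v_{34}+v_{13}v_{24}+v_{14}v_{23}=1$. Hence $\alpha=0$.
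\end{proof}

Now let $4\mid n$, so that $m$ is odd. For $0\leq a\leq m-2$ put
$$\La_a:=\La(\om_a+\om_m),\qquad T_a:=\Si\otimes L(a,0),\qquad \langle a\rangle:=\Si\otimes\Delta(a,0).$$
These are $Pin(N)$-modules, and $\La_0=\Si$. By Lemma~\ref{LChar} and \cite[Theorem 9.3]{Ste}, $\langle a\rangle$ has the Brauer character of the irreducible complex spin module labeled by $(n-a,a)$.

Put $g_{\ell,r}:=1$ if $r\geq0$ and every binary digit $1$ of $r$ is a digit $1$ of $\ell$ other than the leading one. Put $g_{\ell,r}:=0$ otherwise. By \cite[24.15]{Ja}, Lemma~\ref{LChar} and Theorem~\ref{TGK},
\begin{equation}\label{EJames}
[\Delta(a,0):L(j,0)]=g_{n-2j,\,a-j}.
\end{equation}

\begin{Theorem}\label{TMor} {\rm \cite[Theorems 1.1, 1.4--1.6, Lemma 2.1]{Mo4}}
Let $4\mid n$ and $1\leq a\leq m-2$. The composition factors of $\langle a\rangle\da_{\SSS_n}$ are among the $D^{\de_b}$ with $0\leq b\leq a$. The multiplicity of $D^{\de_a}$ is $1$ for odd $a$ and $2$ for even $a$. For $1\leq b\leq a$,
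\begin{align*}
[\langle a\rangle:D^{\de_b}]&=g_{n-2b,\,a-b}+2g_{n-2b-2,\,a-b-1}&&\text{if $b$ is odd},\\
[\langle a\rangle:D^{\de_b}]&\leq2g_{n-2b-3,\,a-b}+2g_{n-2b-3,\,a-b-3}&&\text{if $b$ is even}.
\end{align*}
\end{Theorem}

The statement on $D^{\de_a}$ goes back to \cite{Be,BO}. Theorem~\ref{TMor} gives only a bound for even $b$, and says nothing about the multiplicity for $b=0$. The action of $Pin(N)$ and Lemma~\ref{LHom} will supply what we need in these cases.

\begin{Proposition}\label{PSpin}
Let $4\mid n$ and $1\leq k\leq m-2$. If $k$ is even, then $\La_k\da_{\SSS_n}$ is reducible. If $k$ is odd, then $\La_k\da_{\SSS_n}\cong D^{\de_k}$.
\end{Proposition}

\begin{proof}
By weights, the $Pin(N)$-composition factors of $\langle a\rangle$ and of $T_a$ are $\La_a$, once, and some $\La_b$ with $b<a$. Hence $[\La_a:D^{\de_a}]=[\langle a\rangle:D^{\de_a}]$. This proves the claim for even $k$.

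Next we show that $\La_{a-1}$ occurs in $T_a$ for $a\geq1$. Let $r=m-a+1$, and consider the weight whose first $a-1$ coordinates are $\frac32$ and whose last $r$ coordinates are $\frac12$. It has multiplicity $r$ in $T_a$. Its multiplicity in $\La_a$ can be computed in a Levi subgroup of type $D_r$. There it is at most $r-1$, the multiplicity in the Weyl module of highest weight $(\frac32,\frac12,\dots,\frac12,-\frac12)$. The weight does not occur in $\La_b$ for $b<a-1$, so $\La_{a-1}$ occurs in $T_a$.

Now let $k$ be odd and $1\leq b<k$. By \eqref{EJames},
\begin{equation}\label{ESum}
[\langle k\rangle:D^{\de_b}]=\sum_{j\leq k,\ j\text{ odd}}g_{n-2j,\,k-j}\,[T_j:D^{\de_b}].
\end{equation}
If $b$ is odd, the left side is $g_{n-2b,k-b}$, so the term $j=b$ accounts for the whole sum. Let $b$ be even. Write $n-2b=4y+4$, where $y\geq1$, and $k-b=4s+1$ or $4s+3$. Then
$$g_{n-2b-3,\,k-b}+g_{n-2b-3,\,k-b-3}=g_{y,s}=g_{n-2b-2,\,k-b-1}.$$
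Since $[T_{b+1}:D^{\de_b}]\geq[\La_b:D^{\de_b}]=2$, the term $j=b+1$ already attains the upper bound for \eqref{ESum}. We conclude that $[T_k:D^{\de_b}]=0$ for $1\leq b\leq k-2$, and that $[T_k:D^{\de_{k-1}}]=2$ if $k\geq3$.

Suppose that $k\geq3$. Apart from copies of $\Si$, the $Pin(N)$-module $T_k$ therefore has only the composition factors $\La_k$ and $\La_{k-1}$, once each. Apart from copies of $\Si$, the $\SSS_n$-module $\La_k$ has only the factor $D^{\de_k}$, once. Lemma~\ref{LHom}, applied to $\SSS_{n-1}$, gives $\Hom_{\SSS_n}(T_k,\Si)=0$. In a self-dual module, a self-dual simple quotient of composition multiplicity one is a direct summand. Applying this to $Pin(N)$, we get $T_k\cong\La_k\oplus\La_{k-1}$. So $\Hom_{\SSS_n}(\La_k,\Si)=0$. Applying it to $\SSS_n$, we get $\La_k\cong D^{\de_k}$.

Finally let $k=1$. The composition of Clifford multiplication $N\otimes\Si\to\Si$ with its adjoint $\Si\to N\otimes\Si$ is multiplication by $m$, which is odd. So $T_1=\Si\oplus T'$ with $T'$ self-dual. By Lemma~\ref{LHom}, $\Hom_{\SSS_n}(T',\Si)=0$. As before, $T'\cong D^{\de_1}$, and so $T'=\La_1$.
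\end{proof}

\section{Classical groups on larger modules}\label{SLarge}

Throughout the section $n\geq50$, $W=E^\mu_{(\pm)}$ with $h(\mu)\geq3$, and $d=\dim W$. By Lemma~\ref{LDim}(i), $d\geq(n^2-5n+2)/2$.

\subsection{An operator of large rank}
For a $3$-cycle $x$ with support $A$, put $\pi_A:=x+x^{-1}$. This is an idempotent, and its kernel on any module is the fixed space of $x$. Let $c_1,c_2,c_3$ be $3$-cycles with supports $\{1,2,7\}$, $\{3,4,8\}$, $\{5,6,9\}$, and let $C=\langle c_1,c_2,c_3\rangle$. Call a $3$-subset {\em transversal} if it meets all three supports. The group $C$ permutes the $27$ transversal subsets regularly. Fix one of them, $A_0$.

Let $\theta$ be any of the eight characters of $C$ with all $\theta(c_i)\neq1$, and put
$$\pi^\theta:=\sum_{c\in C}\theta(c)^{-1}\pi_{cA_0}.$$
This is the component of $\pi_{A_0}$ which maps each weight space $W_\chi$ of $C$ to $W_{\chi\theta}$. If $A$ is not transversal, the corresponding component of $\pi_A$ is zero.

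\begin{Lemma}\label{LRank}
The alternating group on $\{10,\dots,n\}$ acts non-trivially on $\pi^\theta W$.
\end{Lemma}

\begin{proof}
Let $y=\sum\pi_{\{a,b,c\}}$, summed over $a\in\{1,2\}$, $b\in\{3,4\}$, $c\in\{5,6\}$. This is the element $x_3$ of \cite[\S6]{KMT1}. It is a linear combination of the eight elements $\pi^\theta$. These are conjugate to each other under even permutations preserving $\{1,\dots,9\}$, and they commute with a transposition. So it suffices to show that the alternating group $K$ on $\{7,\dots,n\}$ acts non-trivially on $yD^\mu$.

First we check that $yD^\mu\neq0$; compare \cite[\S6]{KMT1}. By \cite[Lemma 3.1]{Mo2}, a restriction of $D^\mu$ has the staircase module with $h(\mu)$ rows as a composition factor. Hence $D^\mu\da_{\SSS_6}$ has the factor $D^{(3,2,1)}=S^{(3,2,1)}$. The character $\chi^{(3,2,1)}$ is odd precisely on the $5$-cycles. Let $g=(1\,2\,3\,4\,5)$. Of the sixteen $3$-cycles $x$ in $y$, exactly five make $xg$ a $5$-cycle: one for each support $\{a,b,5\}$, and one with support $\{2,3,6\}$. So $yg$ has non-zero trace on $D^{(3,2,1)}$.

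Suppose that $K$ acts trivially on $yD^\mu$. Then $D^\mu$ has a non-zero $\SSS_{n-6}$-fixed vector. So $\ell:=n-\mu_1$ satisfies $3\leq\ell\leq6$. Let $\bar\mu=(\mu_2,\mu_3,\dots)$. Choose disjoint subsets $R,P,P'$ of $\{7,\dots,n\}$ with $|R|=\ell-2$ and $|P|=|P'|=\mu_2$. Let $s$ be a $\mu$-tableau whose first row begins with $P$ and whose lower rows contain $R\cup\{1,3\}$. Let $t$ be one whose first row begins with $P'$ and whose lower rows contain $R\cup\{3,5\}$.

Tabloids with a letter of $P\cup P'$ below the first row do not contribute to the pairing $\langle ye_s,e_t\rangle$. Hence only those $3$-cycles of $y$ contribute which map $\{1,3\}$ to $\{3,5\}$. These are $(1\,3\,5)$ and $(1\,5\,4)$. So
$$\langle ye_s,e_t\rangle=\langle(1+(3\,5))e_{\bar s},e_{\bar t}\rangle,$$
where $\bar s$ and $\bar t$ are the lower rows of $(1\,3\,5)s$ and of $t$. They are arbitrary $\bar\mu$-tableaux on $R\cup\{3,5\}$. Since $D^{\bar\mu}$ is non-trivial, we can make this pairing non-zero.

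Now let $x\in K$ be a $3$-cycle through one letter of $R$ and two letters outside $R\cup P\cup P'$. Then no tabloid occurs in both $ye_s$ and $xe_t$, so $\langle ye_s,xe_t\rangle=0$. Thus the image of $ye_s$ in $D^\mu$ is not fixed by $K$, a contradiction.
\end{proof}

\subsection{Reducibility}

\begin{Proposition}\label{PLarge}
Let $X$ be $SL(W)$, $Sp(W)$ or $Spin(W)$, with $\AAA_n<X$. Let $L=L(\la)$ be a restricted irreducible $X$-module other than $\F$, $W$, $W^*$. Then $L\da_{\AAA_n}$ is reducible.
\end{Proposition}

\begin{proof}
Assume the contrary. We write weights in the standard coordinates. If $X\neq SL(W)$ and $\la$ has $r$ non-zero coordinates, then $2^{r-1}\leq\dim L\leq\sqrt{n!}$. So
\begin{equation}\label{ERows}
r\leq d/2-6.
\end{equation}
In particular, in the orthogonal case $L$ is the restriction of an $Sp(W)$-module. We may thus assume that $X$ is $SL(W)$ or $Sp(W)$.

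\smallskip
{\sf Step 1:} {\em an invariant distribution.} For a $3$-cycle $x$ with support $A$, let $\ga_x(s)$ act as $1,s,s^{-1}$ on the eigenspaces of $x$ in $W$ with eigenvalues $1,\zeta,\zeta^2$. Here $\zeta$ has order $3$. Then $\ga_x$ is a cocharacter of $X$ with differential $\pi_A$. Let $\tau_A$ be the image under $\ga_x$ of the distribution on $\F^\times$ which acts on the weight $w$ as $\binom{w+1}{3}$. This is an odd function of $w$, so $\tau_A$ is unchanged when $x$ is replaced by $x^{-1}$. Hence $\tau:=\sum_A\tau_A$ commutes with $\AAA_n$, and acts on $L$ as a scalar. Therefore, for any maximal torus of $X$, the components of $\tau$ of non-zero weight annihilate $L$.

The distribution $\tau_A$ has order at most $3$, and its symbol in degree $3$ is evaluation of cubic forms at $\pi_A$. Let $\eta$ be a weight of the root lattice with six coordinates $\pm1$ and all others zero. It is not a sum of fewer than three roots. By the PBW theorem, the $\eta$-component of $\tau_A$ is
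\begin{equation}\label{EComp}
\sum \pi_A^{(\alpha_1)}\pi_A^{(\alpha_2)}\pi_A^{(\alpha_3)}\,X_{\alpha_1}X_{\alpha_2}X_{\alpha_3}.
\end{equation}
The sum is over the sets of three roots with sum $\eta$, and $\pi_A^{(\alpha)}$ is the coefficient of the root vector $X_\alpha$ in $\pi_A$. Such sets of roots correspond to matchings of the six coordinates in pairs.

\smallskip
{\sf Step 2:} {\em choice of the torus.} By Lemma~\ref{LRank}, there is $\chi$ with $\dim\pi^\theta W_\chi\geq n-11$. Let $w\in W_\chi$, and let $f\in W^*$ have weight $(\chi\theta)^{-1}$. Then $f(w)=0$, and
\begin{equation}\label{ELocal}
f(\pi_{cA_0}w)=\theta(c)f(\pi_{A_0}w)\ \ (c\in C),\qquad f(\pi_Aw)=0\ \text{ if $A$ is not transversal}.
\end{equation}
The pairing $f(\pi_{A_0}w)$ has rank at least $n-11$. Choose such vectors $w_i,f_i$ for $i=1,2,3$ with $f_i(\pi_{A_0}w_j)$ equal to $1$ for $i=j$ and $0$ otherwise. If $X=Sp(W)$, identify $W^*$ with $W$ and require also
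$$(w_i,w_j)=(f_i,f_j)=(\pi_{A_0}w_i,w_j)=0.$$
These equations are automatic for $i=j$. The choice is possible, since each new pair $w_i,f_i$ is subject to at most ten linear conditions.

If $X=SL(W)$, take a basis containing the $w_i$ whose dual basis contains the $f_i$. If $X=Sp(W)$, the six vectors are pairwise orthogonal. They are independent, because the form $(\pi_{A_0}\cdot,\cdot)$ has non-singular Gram matrix on them. Extend them to a symplectic basis. In both cases we choose $\eta$ so that the coefficients $\pi_A^{(\alpha)}$ in \eqref{EComp} are the matrix entries of $\pi_A$ between our six vectors.

Every matching pairs some $w_i$ with some $f_j$. So by \eqref{ELocal} only transversal sets $A$ contribute. For these, only the matching which pairs each $w_i$ with $f_i$ has non-zero coefficient, and for $A=cA_0$ this coefficient is $\theta(c)^3=1$. There are $27$ transversal sets. Hence
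$$X_{\alpha_1}X_{\alpha_2}X_{\alpha_3}L=0$$
for three roots involving disjoint pairs of coordinates.

\smallskip
{\sf Step 3:} {\em bounding $\la$.} Conjugating by reflections, we may change the sign of any $\alpha_i$. So the product of the three elements $[X_{\alpha_i},X_{-\alpha_i}]$ annihilates $L$. Thus no weight of $L$ has both three odd and three even coordinates. We compare this with the fact that a restricted irreducible module in type $A$ has the same weights as the Weyl module \cite{Pr}.

Let $X=Sp(W)$, and regard $\la$ as a partition. If $|\la|\geq3$, move three of its nodes into three new rows. The result is a weight of the irreducible module of highest weight $\la$ for the Levi subgroup $GL_{d/2}(\F)$, and so of $L$. By \eqref{ERows} it has three coordinates $1$ and three coordinates $0$. Hence $\la=\om_2$.

Let $X=SL(W)$. Dualizing if necessary, we may normalize $\la$ to have coordinate sum $k$ with $0\leq k\leq d/2$. Then $\om_k$ is a weight of $L$, so $k\leq2$. Let $-s$ be the sum of the negative coordinates of $\la$, and $t=\min(s,2)$. Then $(1^{k+t},0,\dots,0,(-1)^t)$ is a weight of $L$, so $k+2t\leq2$. Hence $\la=\om_2$ or $\om_1+\om_{d-1}$.

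\smallskip
{\sf Step 4:} {\em the remaining weights.} Suppose that $X=Sp(W)$, or that $\la=\om_1+\om_{d-1}$. We use a small submodule, in the spirit of \cite{MMT}. The $\pi_A$ lie in an $X$-submodule of $\End_\F(W)$ whose only non-trivial composition factor is $L$. This submodule is $\bigwedge^2W$ or $\End_\F(W)$, respectively. Since $\dim L>\binom n3$, the span of the $\pi_A$ has only trivial composition factors over $\AAA_n$. As $\AAA_n$ is perfect, it centralizes the $\pi_A$. So they are scalars and $\pi^\theta=0$, contrary to Lemma~\ref{LRank}.

Finally let $X=SL(W)$ and $L=\bigwedge^2W$. Then $W$ is not self-dual, so $\mu$ is split and $\mu_1\leq(n+1)/2$. There is a scalar $\xi$ such that $\sum_A\pi_Aw\wedge\pi_Aw'=\xi\,w\wedge w'$ for all $w,w'$. Take $w=w_1$ and contract with $f_1$. By \eqref{ELocal},
$$\pi^{\theta^{-1}}w'=\sum_Af_1(\pi_Aw')\,\pi_Aw_1+\xi f_1(w')w_1.$$
So the non-zero $\SSS_{n-9}$-module $\pi^{\theta^{-1}}D^\mu$ has dimension at most $2\binom n3+2$. Let $D^\kappa$ be a simple submodule of it. By Frobenius reciprocity, $D^\mu$ is a composition factor of $M^{(\kappa,1^9)}$, so $\kappa_1\leq\mu_1$. Lemma~\ref{LDim}(ii) gives $\dim D^\kappa\geq2^{(n-19)/2}$. This exceeds $2\binom n3+2$ for $n\geq50$, a contradiction.
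\end{proof}

\section{Proofs of the main theorems}\label{SMain}

\subsection{Proof of Theorem B}
Part (i) follows from Theorem~\ref{TGK} and Propositions~\ref{PCols} and \ref{PTwo}. Part (ii) follows from Propositions~\ref{PSpinBound} and \ref{PSpin}.

\subsection{Proof of Theorem C}
In cases (M1)--(M4), the image of $Sp(N)$ or $Spin(N)$ has the required properties. Conversely, suppose that such a subgroup exists. Inside it, choose $X$ minimal among the closed connected subgroups which contain $\AAA_n$ and are normalized by $\Ga$. Connected overgroups of classical groups on $V$ are classical, so $X$ is none of $SL(V)$, $Sp(V)$, $SO(V)$.

The group $X$ is irreducible, hence semisimple, and it is simple by Proposition~\ref{PTens}. Exceptional groups do not contain $\AAA_{50}$ \cite{LiS}. So $X$ is the image of $\hat X=SL(W)$, $Sp(W)$ or $Spin(W)$, where type $B$ is replaced by type $C$ through the special isogeny. The subgroup $\AAA_n$ and the action of $\Ga$ lift to $\hat X$.

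We claim that $W\da_{\AAA_n}$ is irreducible. For $SL(W)$ this holds because a parabolic subgroup is reducible on $V$. In the other cases $\Ga$ acts on $\hat X$ through isometries of $W$. If $W\da_{\AAA_n}$ is reducible, then $\Ga$ fixes a proper non-zero subspace, or interchanges two complementary irreducible $\AAA_n$-submodules. The stabilizer of these subspaces in $\hat X$ is proper and $\Ga$-invariant, and has solvable component group. Its identity component contains $\AAA_n$, contrary to the minimality of $X$.

The group $\Ga$ preserves the Steinberg factorization of $V$. So by Proposition~\ref{PTens}, $V$ is a Frobenius twist of a restricted module. Twisting does not change $\nu$, so we may assume that $V$ is restricted. It is not $W$ or $W^*$. By Proposition~\ref{PLarge}, $W=E^{(n-k,k)}_{(\pm)}$ for some $k\geq1$.

If $k=1$, let $Y=Spin(N)$ when $\hat X=Spin(W)$, and $Y=Sp(N)$ otherwise. If $k\geq2$, let $Y$ be as in \eqref{EY}. In the latter case $Y$ preserves the forms on $W$, by Lemma~\ref{LForms}(ii), and the estimate \eqref{ERows} shows that $V$ is a module for the image of $\hat X$ in $SL(W)$. In all cases $V$ extends to an irreducible rational $Y$-module.

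We check that the highest weight of this $Y$-module is $\Ga$-invariant. This needs proof only if $Y=Spin(N)$ and $\Ga=\SSS_n$, and it is clear for $k=1$. So let $W=E^{\be_n}_\pm$. A transposition induces an automorphism of $\hat X$ which does not fix $W$. Hence $\hat X=SL(W)$, and this automorphism takes every irreducible module to its dual. So $W$ is not self-dual, which means that $m$ is odd, and $V$ is self-dual over $Y$. For odd $m$, duality acts on the highest weights of $Spin(N)$ as the graph automorphism. This proves the invariance.

By Proposition~\ref{PTens} again, we may assume that $V$ is restricted for $Y$. Suppose that $Y=Sp(N)$, or that the highest weight is fixed by the graph automorphism of $Spin(N)$. Then $V$ is a restricted $Sp(N)$-module and $\Ga=\SSS_n$. By Proposition~\ref{PTens}, its highest weight is $\om_m$ or does not involve $\om_m$. Theorems~\ref{TGK} and B(i) give (M1) or (M3). In the remaining case $\Ga=\AAA_n$, so $\nu$ is split. Theorem~B(ii) gives (M2) or (M4).

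\subsection{Proof of Theorem A}
Let $Z=Z(\Om)$. By Lemma~\ref{LForms}(i) and Schur's lemma, the normalizer of $\AAA_n$ in $\Om$ is $\Ga\times Z$.

We use the following part of \cite[Theorems B$'$ and C$'$]{KMT}. Let $n'>n\geq50$, and suppose that a non-trivial irreducible $\F\AAA_{n'}$-module $E^\la_{(\pm)}$ stays irreducible over a subgroup isomorphic to $\AAA_n$. Then the subgroup is a standard one, and $n'\leq n+2$. If $n'=n+2$ and $\la\neq\be_{n'}$, the restriction to the standard $\AAA_n$ is irreducible exactly when $\la$ is split and JS. In that case the restriction is $E^{\la-\eps_1-\eps_2}$, as one sees by removing two good nodes. It extends to the stabilizer of a $2$-subset in $\AAA_{n+2}$, which is isomorphic to $\SSS_n$.

\smallskip
{\sf The cases in Table I.} In each case the listed group $H$ acts on $V$ and properly contains $\Ga$. In (M5), $H=\AAA_{n+1}$ if $\la$ is split, and $H=\SSS_{n+1}$ otherwise. Here we may assume that $\nu\neq\be_n$, and then $\la$ is split if and only if $\nu$ is. Clearly $HZ\neq\Om$, so it remains to show that $H\leq\Om$.

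In (M1), (M3) and the non-split case of (M5), the module is self-dual and defined over $\F_2$, both for $H$ and for $\Ga$. The same holds in (M6), by Corollary~\ref{CRat}. In (M2), (M4) and the split case of (M5), duality and the Frobenius twist permute the two $H$-modules extending $E^\nu_+$ and $E^\nu_-$. Since $E^\nu_+\not\cong E^\nu_-$, the groups $H$ and $\AAA_n$ have the same field of definition and the same invariant bilinear or hermitian forms. They have the same invariant quadratic forms by Lemma~\ref{LForms} and Proposition~\ref{PTwo}; in (M4) there are none, because $m$ is odd. Finally $H=[H,H]\Ga$, so $H\leq\Om$.

\smallskip
{\sf There are no other cases.} Let $M$ be a maximal subgroup of $\Om$ which properly contains $\Ga Z$. We apply Aschbacher's theorem in the form \cite[Theorem 1.2.1]{KL}. The classes $\mathcal C_1$, $\mathcal C_3$, $\mathcal C_5$ and $\mathcal C_8$ are excluded by the choice of $\Om$, since $\AAA_n$ is perfect and absolutely irreducible. The class $\mathcal C_2$ is excluded by Proposition~\ref{PImp}, the classes $\mathcal C_4$ and $\mathcal C_7$ by Proposition~\ref{PTens}, and $\mathcal C_6$ by Lemma~\ref{LExtra}.

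So $M$ belongs to the class $\mathcal S$. It normalizes a quasisimple group $H$ which is not a classical group with natural module $V$, and $\AAA_n<H$. The group $H/Z(H)$ involves $\AAA_{50}$, so it is alternating or classical. By Proposition~\ref{POdd}, it is not classical of odd characteristic.

Suppose that $H$ is classical of characteristic $2$. By Steinberg's theorem, $V$ is uniquely a tensor product of Frobenius twists of restricted modules. Automorphisms of $H$ permute such twists, so $M$ permutes the tensor factors. By Proposition~\ref{PTens} there is just one non-trivial factor, and we may take it to be restricted. An automorphism of $H$ fixing this module is a product of inner-diagonal and graph automorphisms. It extends to an automorphism of the algebraic group which fixes the highest weight. Hence $\Ga$ normalizes the image of the algebraic group in $SL(V)$, and Theorem~C gives one of (M1)--(M4).

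Finally, let $H=\AAA_{n'}$ act on $V$ as $E^\la_{(\pm)}$. If $\la=\be_{n'}$, then $\nu=\be_n$, which is in (M1) or (M2). So let $\la\neq\be_{n'}$.

Suppose that $n'=n+1$. If $\la$ is not split, then $D^\la\da_{\SSS_n}$ is irreducible. If $\la$ is split, then $M=HZ$. Since $\AAA_n$ is its own normalizer in $H$, we get $\Ga=\AAA_n$, and $D^\la\da_{\SSS_n}\cong\ind^{\SSS_n}V$ is again irreducible. So $\la$ is JS and we are in (M5).

Suppose that $n'=n+2$. Then $\la$ is as in \eqref{EJS}, and $\nu=\la-\eps_1-\eps_2$ is not split. Since $H\leq\Om$, the module $E^\la_\pm$ is self-dual and defined over $\F_2$. Corollary~\ref{CRat} gives (M6). This completes the proof.

\begin{thebibliography}{KMT2}
\bibitem[As]{As} M. Aschbacher, On the maximal subgroups of the finite classical groups, {\em Invent. Math.} {\bf 76} (1984), 469--514.
\bibitem[Be]{Be} D. Benson, Spin modules for symmetric groups, {\em J. London Math. Soc.} {\bf 38} (1988), 250--262.
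\bibitem[BO]{BO} C. Bessenrodt and J. B. Olsson, The $2$-blocks of the covering groups of the symmetric groups, {\em Adv. Math.} {\bf 129} (1997).
\bibitem[BHR]{BHR} J. Bray, D. Holt and C. Roney-Dougal, {\em The Maximal Subgroups of the Low-Dimensional Finite Classical Groups}, Cambridge Univ. Press, 2013.
\bibitem[BK]{BK} J. Brundan and A. Kleshchev, Representations of the symmetric group which are irreducible over subgroups, {\em J. Reine Angew. Math.} {\bf 530} (2001).
\bibitem[CP]{CP} R. Carter and M. Payne, On homomorphisms between Weyl modules and Specht modules, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 87} (1980).
\bibitem[DM]{DM} D. Djokovi\'c and J. Malzan, Imprimitive, irreducible complex characters of the alternating group, {\em Canad. J. Math.} {\bf 28} (1976).
\bibitem[GK]{GK} R. Gow and A. Kleshchev, Connections between the representations of the symmetric group and the symplectic group in characteristic $2$, {\em J. Algebra} {\bf 221} (1999).
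\bibitem[GM]{GM} R. Gow and J. Murray, Quadratic principal indecomposable modules and strongly real elements of finite groups, {\em Proc. Amer. Math. Soc.} {\bf 147} (2019).
\bibitem[GJ]{GJ} J. Graham and G. James, On a conjecture of Gow and Kleshchev concerning tensor products, {\em J. Algebra} {\bf 227} (2000).
\bibitem[GT]{GT} R. Guralnick and P. H. Tiep, Symmetric powers and a problem of Koll\'ar and Larsen, {\em Invent. Math.} {\bf 174} (2008).
\bibitem[Hu]{Hu} W. Husen, Restrictions of $\Omega_m(q)$-modules to alternating groups, {\em Pacific J. Math.} {\bf 192} (2000), 297--306.
\bibitem[Ja]{Ja} G. James, {\em The Representation Theory of the Symmetric Groups}, Lecture Notes in Math. 682, Springer, 1978.
\bibitem[KL]{KL} P. Kleidman and M. Liebeck, {\em The Subgroup Structure of the Finite Classical Groups}, Cambridge Univ. Press, 1990.
\bibitem[Kl]{Kl} A. Kleshchev, {\em Linear and Projective Representations of Symmetric Groups}, Cambridge Univ. Press, 2005.
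\bibitem[KMT]{KMT} A. Kleshchev, L. Morotti and P. H. Tiep, Irreducible restrictions of representations of symmetric and alternating groups in small characteristics, arXiv:1903.09854.
\bibitem[KMT1]{KMT1} A. Kleshchev, L. Morotti and P. H. Tiep, Irreducible restrictions of representations of symmetric groups in small characteristics: reduction theorems, arXiv:1805.10748.
\bibitem[KMT2]{KMT2} A. Kleshchev, L. Morotti and P. H. Tiep, Lower bounds for dimensions of irreducible representations of symmetric groups, {\em Proc. Amer. Math. Soc.} {\bf 148} (2020).
\bibitem[KS]{KS} A. Kleshchev and J. Sheth, Representations of the symmetric group are reducible over simply transitive subgroups, {\em Math. Z.} {\bf 235} (2000).
\bibitem[KT]{KT} K. Koike and I. Terada, Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$, {\em J. Algebra} {\bf 107} (1987).
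\bibitem[LaS]{LaS} V. Landazuri and G. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, {\em J. Algebra} {\bf 32} (1974).
\bibitem[LiS]{LiS} M. Liebeck and G. Seitz, On finite subgroups of exceptional algebraic groups, {\em J. Reine Angew. Math.} {\bf 515} (1999).
\bibitem[Ma]{Ma} K. Magaard, Some remarks on maximal subgroups of finite classical groups, {\em Contemp. Math.} {\bf 694} (2017), 123--138.
\bibitem[MMT]{MMT} K. Magaard, G. Malle and P. H. Tiep, Irreducibility of tensor squares, symmetric squares and alternating squares, {\em Pacific J. Math.} {\bf 202} (2002).
\bibitem[Mo1]{Mo1} L. Morotti, Irreducible tensor products for symmetric groups in characteristic $2$, arXiv:1702.05258.
\bibitem[Mo2]{Mo2} L. Morotti, Irreducible tensor products for alternating groups in characteristics $2$ and $3$, arXiv:1901.06997.
\bibitem[Mo3]{Mo3} L. Morotti, Irreducible tensor products for alternating groups in characteristic $2$, arXiv:2105.03348.
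\bibitem[Mo4]{Mo4} L. Morotti, Decomposition numbers of $2$-parts spin representations of symmetric groups in characteristic $2$, arXiv:2303.00629.
\bibitem[Mu]{Mu} J. Murray, The number of self-dual simple modules of alternating groups in characteristic $2$ (title abridged from memory), 2018.
\bibitem[PS]{PS} C. Praeger and J. Saxl, On the orders of primitive permutation groups, {\em Bull. London Math. Soc.} {\bf 12} (1980).
\bibitem[Pr]{Pr} A. Premet, Weights of infinitesimally irreducible representations of Chevalley groups over a field of prime characteristic, {\em Math. USSR-Sb.} {\bf 61} (1988).
\bibitem[Se]{Se} G. Seitz, The maximal subgroups of classical algebraic groups, {\em Mem. Amer. Math. Soc.} {\bf 67} (1987), no. 365.
\bibitem[St]{St} R. Steinberg, Representations of algebraic groups, {\em Nagoya Math. J.} {\bf 22} (1963).
\bibitem[Ste]{Ste} J. Stembridge, Shifted tableaux and the projective representations of symmetric groups, {\em Adv. Math.} {\bf 74} (1989).
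\end{thebibliography}

\end{document}
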